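\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Matroid Secretary beyond $1/e$ via Layering Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the matroid secretary problem (MSP), the elements of a matroid arrive in random order and an independent set must be chosen online. The ratio $1/e$ is now known to be achievable on every matroid, and it is optimal already in rank one. We study how far one can go beyond $1/e$ when the constraint is the $k$-fold union of a matroid. The best previous guarantee of this kind, $1-O(\sqrt{\log n/k})$, deteriorates with the number $n$ of elements.

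For the $k$-fold union of an arbitrary matroid, we give a polynomial-time algorithm with utility-competitiveness $1-O(1/\sqrt k)$, which is the optimal order. For linear matroids, which include the laminar and graphic ones, we match the optimal ordinal ratio of the rank-$k$ uniform matroid exactly, for all $n$ and $k$. Under the stronger notion of probability-competitiveness, the two classes behave differently. The optimal guarantee is $1-\Theta(\sqrt{\log k/k})$ for unions of laminar matroids, while for unions of graphic matroids it lies between $1-1/e-o(1)$ and $3/4+o(1)$.
\end{abstract}

\section{Introduction}

The \emph{secretary problem} asks for a rule that picks the best of $n$ candidates, who are interviewed in uniformly random order and must be hired or dismissed on the spot. The optimal success probability tends to $1/e$~\cite{Lindley,Dynkin}. Having $k$ positions to fill makes the task much easier: Kleinberg~\cite{Kleinberg} showed that the best achievable fraction of the weight of the top $k$ candidates is $1-\Theta(1/\sqrt k)$.

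In the \emph{matroid secretary problem} (MSP) of Babaioff et al.~\cite{BIKK}, the hired set must be independent in a matroid. An algorithm is \emph{$\alpha$-probability-competitive} if it selects each element of the optimal basis with probability at least $\alpha$. It is \emph{$\alpha$-utility-competitive} if its expected weight is at least $\alpha$ times the optimum. B\'erczi, Livanos, Soto, and Verdugo~\cite{BLSV} obtained probability-competitiveness $1-\ln 2$ for laminar matroids and $0.2504$ for graphic matroids. Following Singla's proof of the matroid secretary conjecture~\cite{Singla}, these guarantees were raised to $1/e$, first for linear matroids~\cite{ABHM,BDLSV} and then for all matroids~\cite{Huang,Merged}.

Both classes contain the rank-one matroids, so any further improvement must use additional structure. In Kleinberg's problem, the constraint is the \emph{$k$-fold union} of a rank-one matroid. In general, the $k$-fold union $\cM^k$ of a matroid $\cM$ has as independent sets the unions of $k$ independent sets of $\cM$. Examples are laminar matroids whose capacities are multiples of $k$, and edge sets of arboricity at most $k$. Gujjar, Hua, Kleinberg, and Qiu~\cite{GHKQ} gave a $(1-O(\sqrt{\log n/k}))$-utility-competitive algorithm for $\cM^k$. For fixed $k$ and growing $n$, we know of no earlier guarantee for $k$-fold unions better than $1/e+o(1)$.

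\subsection{Our Contributions and Techniques}

We remove the dependence on $n$ and obtain optimal guarantees. All our algorithms are \emph{layering schemes}: they keep $k$ independent sets of $\cM$, called \emph{layers}, and put each selected element into a layer when it arrives.

\paragraph{General Matroids.}
For every matroid $\cM$, we give a $(1-O(1/\sqrt k))$-utility-competitive algorithm for $\cM^k$ (Theorem~\ref{thm:general}). This extends Kleinberg's theorem to all $k$-fold unions, and the error term has the optimal order. The algorithm runs in polynomial time and queries independence in $\cM$ only on elements that have arrived. It sells the layers in overlapping descending-price auctions, with prices computed from a sample. The revenue of these auctions pays for the optimal elements that are priced out. The sample gives no protection to elements that improve on it, and these are collected in $O(\sqrt k)$ separate layers.

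\paragraph{The Layering Framework for Linear Matroids.}
When $\cM$ is linear, we show that every threshold policy for the rank-$k$ uniform matroid can be run on $\cM^k$ with the same acceptance probabilities (Theorem~\ref{thm:transfer}). As a consequence, the optimal ordinal utility ratio of the uniform matroid is achievable on $\cM^k$ for all $n$ and $k$ (Theorem~\ref{thm:linear}). For $k=2$ this raises the guarantee from $1/e\approx0.3678$ to about $0.4886$. The same theorem shows that $k$ layers can capture each element of the optimal basis of $\cM$ itself with the optimal probability of the classical problem with $k$ choices.

\paragraph{Laminar Matroids.}
For laminar matroids whose capacities are multiples of $k$, we obtain probability-competitiveness $1-O(\sqrt{\log k/k})$ (Theorem~\ref{thm:laminar}). The bound does not depend on the depth of the laminar family, and its order is optimal.

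\paragraph{Graphic Matroids.}
For $k$-fold unions of graphic matroids, we obtain probability-competitiveness about $0.4273$ for $k=2$ and $1-1/e-o(1)$ for large $k$. We also show that no algorithm exceeds $3/4+o(1)$ (Theorem~\ref{thm:graphic}). Thus Theorem~\ref{thm:general} has no per-element analogue.

\medskip
Two questions remain open. For non-linear matroids we determine the order of the error but not the exact ratio, and our algorithm for them uses numerical weights. For graphic matroids we do not close the gap between $1-1/e$ and $3/4$. The algorithms for linear matroids are ordinal, but we make no claim about their running time.

\subsection{Related Work}

The classical problem with several choices was solved by Gilbert and Mosteller~\cite{GM}. Optimal ordinal policies for uniform matroids were studied through linear programming in~\cite{BJS,CCJ}. The optimal probability-competitiveness of the rank-$k$ uniform matroid with $n\ge 2k$ is $1-\Theta(\sqrt{\log k/k})$; the algorithm is due to Soto, Turkieltaub, and Verdugo~\cite{STV} and the matching bound to Abdi et al.~\cite{Merged}.

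\medskip\noindent{\it Matroid Unions.}
The closest earlier result is that of Gujjar et al.~\cite{GHKQ}. Alon et al.~\cite{Alon} proved a $1-O(\sqrt{\log k/k})$ prophet inequality for $k$-fold unions, in which the weight distributions are known. Ortiz-Angel and Soto~\cite{OS} study a multiple-choice version of the MSP on particular classes, among them transversal matroids.

\medskip\noindent{\it Techniques.}
Section~\ref{sec:framework} uses the dimension invariant and the uncrossing argument found independently in~\cite{BDLSV} and~\cite{ABHM}, which prove the case $k=1$ of Theorem~\ref{thm:linear}. What we add is that the invariant survives when other layers take elements away in an arbitrarily correlated manner. Section~\ref{sec:general} uses the doubling phases of Kleinberg~\cite{Kleinberg}, the displacement prices of Kleinberg and Weinberg~\cite{KW}, and the reversible updates of Singla~\cite{Singla}. Prices that fall over time, analyzed through revenue and surplus, appear in~\cite{EHKS}.

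\medskip\noindent{\it Impossibility Results.}
Large girth does not allow one to beat $1/e$ on graphic matroids~\cite{Girth}. Our graphic upper bound hides a few dense vertices among many that only look dense. This idea comes from the work of Fu et al.~\cite{Fu} on oblivious contention resolution.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, $x^+=\max(x,0)$, $Y+e=Y\cup\{e\}$, and $Y-e=Y\setminus\{e\}$. Integrals over $\theta$ range over $[0,\infty)$, and $\sup\emptyset=0$.

\medskip\noindent{\bf Matroids.}
We refer to~\cite{Oxley} for standard facts. Throughout, $\cM$ is a loopless matroid on a set $E$ of $n$ elements, with rank function $r$. We put
\[
r(X/Y)=r(X\cup Y)-r(Y),\qquad \sqcap(X,Y)=r(X)-r(X/Y).
\]
The function $\sqcap$ is symmetric, nondecreasing in each argument, and at least $r(X\cap Y)$. A set is \emph{$k$-colorable} if it is independent in $\cM^k$. By the matroid union theorem, the rank function of $\cM^k$ is
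\begin{equation}\label{eq:union}
r_k(Y)=|Y|-\max_{T\subseteq Y}\big(|T|-k\,r(T)\big).
\end{equation}
The function being maximized is supermodular, so it has a largest maximizer. We denote it by $D_k(Y)$ and call it the \emph{$k$-dense part} of $Y$.

\begin{lemma}\label{lem:dense}
Let $k\ge1$ and $D=D_k(Y)$. The following hold:
\begin{enumerate}[label=\normalfont(\roman*),itemsep=0pt]
\item $D$ contains $k$ disjoint bases of $D$, and $Y\setminus D$ is $k$-colorable in $\cM/D$.
\item $r_{k+1}(Y)-r_k(Y)\le r(D)\le r_k(Y)-r_{k-1}(Y)$.
\item If $Y\subseteq Y'$, then $D\subseteq D_k(Y')$.
\item If $e\notin Y\cup\spn(D)$, then $r_k(Y+e)=r_k(Y)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f(T)=|T|-k\,r(T)$.
(i). Equation~\eqref{eq:union} gives $r_k(D)=k\,r(D)$. For $T\subseteq Y\setminus D$, the inequality $f(D\cup T)\le f(D)$ reads $|T|\le k\,r(T/D)$.
(ii). Use $T=D$ in~\eqref{eq:union} for $k+1$ and for $k-1$.
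(iii). With $D'=D_k(Y')$ we have $f(D\cup D')\ge f(D')+f(D)-f(D\cap D')\ge f(D')$.
(iv). Otherwise some $T\subseteq Y$ has $f(T+e)\ge f(D)+1$. This forces $f(T)=f(D)$ and $e\in\spn(T)\subseteq\spn(D)$.
\end{proof}

\noindent{\bf Matroid Secretary Problem (MSP).}
The elements have weights $w\ge0$ and a total order $\succ$ consistent with them. An \emph{ordinal} algorithm sees only $\succ$. Let $\OPT_k(Y)$ be the greedy basis of $Y$ in $\cM^k$, with $\OPT_0(Y)=\emptyset$, and let $Y_{>\theta}=\{e\in Y: w(e)>\theta\}$. Then
\begin{equation}\label{eq:levels}
w(\OPT_k(Y))=\int r_k(Y_{>\theta})\dd\theta,
\end{equation}
and $X\cap\OPT_k(Y)\subseteq\OPT_k(X)$ whenever $X\subseteq Y$. We assume $n\ge k$, since otherwise everything can be selected. Except in Section~\ref{sec:general}, the matroid $\cM$ is known in advance.

The $i$-th arrival is $e_i$, and $S_i=\{e_1,\dots,e_i\}$. An algorithm that knows $n$ can also simulate independent uniform arrival times $t_e\in[0,1]$. We write $E_t=\{e:t_e\le t\}$.

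\medskip\noindent{\bf Sampling.}
The next lemma says that, among $k$-colorable sets, $k$ parallel elements lose the most under sampling. Let $H_i$ be the size of the intersection of $S_i$ with a fixed set of $k$ elements.

\begin{lemma}\label{lem:sample}
Let $I$ be a $k$-colorable set in any matroid, and let $m\ge0$ be an integer.
\begin{enumerate}[label=\normalfont(\roman*),itemsep=0pt]
\item $\EE[r_m(I\cap S_i)]\ge\frac{|I|}{k}\,\EE[\min(m,H_i)]$.
\item If $Y\subseteq I$ contains each element of $I$ independently with probability $u$, then
\[
\EE[r_m(Y)]\ge\frac{|I|}{k}\,\EE[\min(m,\Bin(k,u))],\qquad
\EE\Big[\max_{T\subseteq Y}\big(|T|-ku\,r(T)\big)\Big]\le2|I|\sqrt{u/k}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i). We may assume $I\neq\emptyset$ and, as $H_i\le k$, that $m\le k$. Put $f_m(i)=k\,\EE[r_m(I\cap S_i)]/|I|$ and $h_m(i)=\EE[\min(m,H_i)]$. Both vanish if $m=0$ or $i=0$. We prove $f_m(i)\ge h_m(i)$ for all $m\le k$ by induction on $i$.

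Let $m\ge1$, $Y=I\cap S_i$, and $D=D_m(Y)$. At most $k\,r(D)$ elements of $I$ lie in $\spn(D)$, and $|Y\setminus D|=r_m(Y)-m\,r(D)$. By Lemma~\ref{lem:dense}(iv) and (ii), the number of elements of $I\setminus Y$ whose addition increases $r_m(Y)$ is at least
\[
|I|-r_m(Y)-(k-m)r(D)\ \ge\ |I|-(k-m+1)r_m(Y)+(k-m)r_{m-1}(Y).
\]
Therefore
\[
f_m(i+1)\ge f_m(i)+\frac{k-(k-m+1)f_m(i)+(k-m)f_{m-1}(i)}{n-i}.
\]
The numbers $h_m(i)$ satisfy this recurrence with equality, because
\[
(k-H)\one[H<m]=k-(k-m+1)\min(m,H)+(k-m)\min(m-1,H).
\]
If $n-i\ge k-m+1$, the right side of the recurrence is nondecreasing in $f_m(i)$ and $f_{m-1}(i)$, and the induction step follows. Otherwise $H_i\ge m$ always, so $f_m(i+1)\ge f_m(i)\ge m=h_m(i+1)$.

(ii). For the first bound, pad the ground set to at least $k$ elements and average (i) over $i\sim\Bin(n,u)$. For the second, take $m=\lfloor ku\rfloor$. By~\eqref{eq:union} the maximum is at most $|Y|-r_m(Y)$, whose expectation is at most $\frac{|I|}{k}\EE[(\Bin(k,u)-m)^+]\le\frac{|I|}{k}(\sqrt{ku}+\min(1,ku))\le 2|I|\sqrt{u/k}$.
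\end{proof}

\section{The Layering Framework for Linear Matroids}\label{sec:framework}

\subsection{Counter Policies}

We first describe the policies for uniform matroids that we wish to transfer.

\begin{definition}[Counter Policy]
A \emph{counter policy} is a family of integers $m(i,j)\in\{0,\dots,i\}$ for $i\in[n]$ and $j\in[k]$. On the rank-$k$ uniform matroid, having selected $j-1<k$ elements, it selects $e_i$ if and only if $e_i$ is among the $m(i,j)$ best elements of $S_i$. We let $C_i$ be the number of elements it selects from $S_i$ and put $a_{i,j}=\Pr[C_{i-1}=j-1]$.
\end{definition}

The relative ranks of successive arrivals are independent and uniform, so
\begin{equation}\label{eq:counter}
\Pr[C_i\ge j]=\Pr[C_{i-1}\ge j]+a_{i,j}\,m(i,j)/i.
\end{equation}

\begin{theorem}\label{thm:transfer}
For every linear matroid $\cM$ and every counter policy, there is an ordinal algorithm that selects a $k$-colorable set $\ALG$ and satisfies, for every set $S$ of size $i$ and every $e\in S$,
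\begin{equation}\label{eq:transfer}
\Pr[e\in\ALG\mid S_i=S,\ e_i=e]=\sum_{j=1}^k a_{i,j}\,\one[e\in\OPT_{m(i,j)}(S)].
\end{equation}
\end{theorem}

\subsection{Filling One Layer}

Every linear matroid is representable over a finite field~\cite{Oxley}. We therefore view the elements as nonzero vectors of a finite vector space, and write $W+e$ for the span of a subspace $W$ and a vector $e$. The following is the invariant of~\cite{BDLSV,ABHM}.

\begin{definition}[Light Subspace]
A random subspace $W$ is \emph{$\lambda$-light} if $\EE[\dim(W\cap U)]\le\lambda\dim U$ for every subspace $U$.
\end{definition}

In the next lemma, $W_e$ is the span of one layer when $e$ arrives. The variable $c_e$ is the probability that the earlier layers leave $e$ available, and $\psi_e$ is the probability that this layer takes it.

\begin{lemma}\label{lem:fill}
Let $S\subseteq E$ and $b\in\mathbb R_+^S$ satisfy $\sum_{e\in S\cap U}b_e\le\beta\dim U$ for all subspaces $U$. For each $e\in S$, let a finite probability space carry a $\lambda$-light subspace $W_e$ and a variable $c_e\in[0,1]$ with $\EE[c_e]\ge\lambda+b_e$. Then there are variables $\psi_e$ on these spaces such that
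\begin{equation}\label{eq:psi}
0\le\psi_e\le c_e,\qquad \EE[\psi_e]=b_e,\qquad \psi_e=0\text{ whenever }e\in W_e,
\end{equation}
and, for every subspace $U$,
\[
G_\psi(U):=\sum_{e\in S}\EE\big[(1-\psi_e)\dim(W_e\cap U)+\psi_e\dim((W_e+e)\cap U)\big]-(\lambda|S|+\beta)\dim U\le0.
\]
\end{lemma}
\begin{proof}
We first satisfy the inequalities on a given chain of subspaces, which we may assume contains $\{0\}$. Fix $e$. For each member $U$ of the chain with $e\notin U$, let $\mathcal E_U$ be the event $e\notin W_e+U$, and let $\sigma(U)=\lambda\dim U-\EE[\dim(W_e\cap U)]\ge0$. Lightness applied to $U+e$ gives
\[
1-\Pr[\mathcal E_U]=\EE[\dim(W_e\cap(U+e))-\dim(W_e\cap U)]\le\lambda+\sigma(U).
\]
Hence $\EE[c_e\one_{\mathcal E_U}]\ge b_e-\sigma(U)$. The events $\mathcal E_U$ are nested, so we can order the outcomes to make each of them an initial segment. Raise $\psi_e$ from $0$ to $c_e$ along this order until $\EE[\psi_e]=b_e$. Then
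\[
\EE[\psi_e(1-\one_{\mathcal E_U})]\le\sigma(U).
\]
Since $\sigma(\{0\})=0$, the conditions~\eqref{eq:psi} hold. Adding $e$ to $W_e$ increases $\dim(W_e\cap U)$ by at most one, and not at all on $\mathcal E_U$. So the summand of $e$ in $G_\psi(U)$ is at most $\lambda\dim U$ if $e\notin U$, and at most $\lambda\dim U+b_e$ if $e\in U$. Thus $G_\psi\le0$ on the chain.

Now let $\Psi$ be the polytope defined by~\eqref{eq:psi}, which we have just shown to be nonempty, and suppose that the lemma fails. As $G_\psi(U)$ is affine in $\psi$, the minimax theorem gives $\delta>0$ and a distribution $\pi$ on subspaces with $\EE_{U\sim\pi}[G_\psi(U)]\ge\delta$ for all $\psi\in\Psi$. Among such distributions, choose one that maximizes $\EE_{U\sim\pi}[(\dim U)^2]$.

The function $\dim U$ is modular, and $\dim(Z\cap U)$ is supermodular in $U$ for every subspace $Z$. So $G_\psi$ is supermodular. If the support of $\pi$ contained incomparable $U$ and $U'$, moving equal mass from them to $U\cap U'$ and $U+U'$ would preserve the inequalities and increase $\EE[(\dim U)^2]$. The support is therefore a chain, contradicting the first part.
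\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The state is a tuple $(A_1,\dots,A_k)$ of independent sets, initially empty. Let $\mu_S$ be its law after step $i$, given $S_i=S$. We define the algorithm by induction on $i$, maintaining that $\spn(A_j)$ is $\Pr[C_i\ge j]$-light under $\mu_S$ for every $j$.

Fix $S$ with $|S|=i$. Given $S_i=S$ and $e_i=e$, the previous state has law $\mu_{S-e}$. We take this as the probability space of $e$. For $j=1,\dots,k$ in turn, obtain $\psi^j$ from Lemma~\ref{lem:fill} with $W_e=\spn(A_j)$ and
\[
\lambda=\Pr[C_{i-1}\ge j],\quad b_e=a_{i,j}\one[e\in\OPT_{m(i,j)}(S)],\quad \beta=a_{i,j}m(i,j),\quad c_e=1-\sum_{h<j}\psi^h_e.
\]
The condition on $b$ holds because $\OPT_m(S)$ is $m$-colorable. The condition on $c_e$ holds because $\EE[c_e]\ge1-\sum_{h<j}a_{i,h}=\lambda+a_{i,j}$.

The algorithm adds $e$ to $A_j$ with probability $\psi_e^j$, evaluated at the current state, and rejects $e$ with the remaining probability. By~\eqref{eq:psi}, this is well defined, keeps the layers independent, and gives~\eqref{eq:transfer}. The last arrival is uniform in $S$, so $G_{\psi^j}\le0$ says that the new $\spn(A_j)$ is $(\lambda+\beta/i)$-light under $\mu_S$. By~\eqref{eq:counter}, this is the required invariant. Finally, with a fixed rule for choosing the $\psi^j$, all of these objects depend only on $\cM$ and the restriction of $\succ$ to $S$. They can thus be computed online.
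\end{proof}

\subsection{Optimal Guarantees via Counter Policies}

Consider ordinal algorithms that select at most $k$ out of $n$ candidates. Let $u(n,k)$ be the largest possible expected fraction of the top $k$ candidates selected, and let $g(n,k)$ be the largest possible probability of selecting the best one. It is known that $u(n,k)\ge1-O(1/\sqrt k)$~\cite{Kleinberg}, that $\lim_n u(n,2)\approx0.4886$~\cite{CCJ}, and that $\lim_n g(n,2)=e^{-1}+e^{-3/2}\approx0.5910$~\cite{GM}.

We also use the following result of~\cite[Section 4.1 and Appendix B]{BLSV}. On the rank-$k$ uniform matroid, \textsc{Greedy-Improving} skips $\Bin(n,p)$ arrivals and then, while there is room, selects every arrival that is among the $k$ best so far. For a suitable $p$ it is $\gamma_k$-probability-competitive, where $\gamma_2\approx0.4273$, $\gamma_3\approx0.4575$, and $\gamma_k\to1-1/e$.

\begin{theorem}\label{thm:linear}
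For every linear matroid $\cM$, each of the following is achieved by an ordinal algorithm that selects a $k$-colorable set $\ALG$:
\begin{enumerate}[label=\normalfont(\roman*),itemsep=0pt]
\item $\EE[w(\ALG)]\ge u(n,k)\,w(\OPT_k(E))$.
\item $\Pr[e\in\ALG]\ge g(n,k)$ for every $e\in\OPT_1(E)$.
\item $\Pr[e\in\ALG]\ge\gamma_k$ for every $e\in\OPT_k(E)$.
\end{enumerate}
When $\cM$ has rank one, no ordinal algorithm improves on {\normalfont(i)} or {\normalfont(ii)}.
\end{theorem}
\begin{proof}
(i). Given the relative ranks seen so far, an $i$-th arrival of relative rank $\rho$ is among the top $k$ with probability $\Pr[H_i\ge\rho]$, which is nonincreasing in $\rho$. Since relative ranks are independent, backward induction over $(i,C_{i-1})$ shows that $u(n,k)$ is attained by a counter policy. For this policy,
\[
k\,u(n,k)=\sum_{i,j}\frac{a_{i,j}}{i}\sum_{\rho=1}^{m(i,j)}\Pr[H_i\ge\rho]=\sum_{i,j}\frac{a_{i,j}}{i}\,\EE[\min(m(i,j),H_i)].
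\]
The algorithm of Theorem~\ref{thm:transfer} has $\EE[w(\ALG)]=\sum_{i,j}\frac{a_{i,j}}{i}\EE[w(\OPT_{m(i,j)}(S_i))]$. Apply Lemma~\ref{lem:sample}(i) to the sets $\OPT_k(E)_{>\theta}$ and use~\eqref{eq:levels}. This gives $\EE[w(\OPT_m(S_i))]\ge\frac1k\EE[\min(m,H_i)]\,w(\OPT_k(E))$, and (i) follows.

(ii). In the same way, $g(n,k)$ is attained by a counter policy with all $m(i,j)\in\{0,1\}$. An element $e\in\OPT_1(E)$ lies in $\OPT_1(S)$ for every $S\ni e$. By~\eqref{eq:transfer}, it is selected with probability $\frac1n\sum_{i,j}a_{i,j}m(i,j)=g(n,k)$.

(iii). Given its sample size $n_0$, \textsc{Greedy-Improving} is the counter policy $m(i,j)=\min(i,k)\one[i>n_0]$. An element $e\in\OPT_k(E)$ lies in $\OPT_{\min(i,k)}(S)$ for every $S\ni e$ of size $i$. So it is selected with probability $\frac1n\sum_{i>n_0}\sum_j a_{i,j}$, exactly as on the uniform matroid. Average over $n_0$.

In rank one, (ii) is optimal by definition. For (i), take weights close to $1$ on the top $k$ elements and close to $0$ on the rest.
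\end{proof}

\section{Laminar Matroids}

A laminar matroid $\cM$ is given by a laminar family $\mathcal L$ and positive integer capacities $g(L)$; a set $Y$ is independent if $|Y\cap L|\le g(L)$ for all $L\in\mathcal L$. Laminar matroids are gammoids and hence linear. The matroid $\cM^k$ is the laminar matroid with capacities $k\,g(L)$. To see this, order $E$ so that every $L$ is an interval, and color the elements of $Y$ cyclically with $k$ colors.

\begin{theorem}\label{thm:laminar}
For $k\ge2$, every laminar matroid whose capacities are multiples of $k$ admits an ordinal $(1-13\sqrt{\ln k/k})$-probability-competitive algorithm.
\end{theorem}

The order of the error is optimal already for uniform matroids~\cite{Merged}. The key step is that an optimal element can look bad in a sample only if one of a few fixed sets is overrepresented.

\begin{lemma}\label{lem:witness}
Let $\cM$ be laminar and $e\in\OPT_k(E)$. There are sets $R_1,R_2,\ldots\subseteq E-e$ with $|R_h|<kh$ such that, for all $m\ge1$ and $S\ni e$, if $e\notin\OPT_m(S)$ then $|S\cap R_h|\ge mh$ for some $h$.
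\end{lemma}
\begin{proof}
Let $P=\{f:f\succ e\}$ and $I=\OPT_k(P)$. Call $L\in\mathcal L$ \emph{full} if $|I\cap L|=k\,g(L)$. No full set contains $e$. Let $R$ consist of the elements of $P$ that lie in no full set. Then $R\subseteq I$, by the maximality of $I$.

Let $L\ni e$. Each maximal full set is contained in $L$ or disjoint from it. Let $h(L)$ be $g(L)$ minus the total capacity $g$ of the maximal full sets inside $L$. From $|I\cap L|<k\,g(L)$ we get $|R\cap L|<k\,h(L)$, and in particular $h(L)\ge1$. The sets containing $e$ form a chain. Put $R_h=R\cap L$ for the largest of them with $h(L)=h$, and $R_h=\emptyset$ if there is none.

If $e\notin\OPT_m(S)$, then $B=\OPT_m(S\cap P)$ has $|B\cap L|=m\,g(L)$ for some $L\ni e$. Each maximal full set $L'\subseteq L$ contains at most $m\,g(L')$ elements of $B$. Hence $|S\cap R_{h(L)}|\ge|B\cap R\cap L|\ge m\,h(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laminar}]
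Write the matroid as $\cM^k$. Let $\delta=12\sqrt{\ln k/k}$, which we may assume is less than $1$, and let $x_i=ki/n$. We apply Theorem~\ref{thm:transfer} to the policy with $m(i,j)=0$ for $i\le\delta n$ and
\[
m(i,j)=m_i:=\min\big(i,\lceil x_i+3\sqrt{x_i\ln k}\,\rceil\big)\qquad\text{for }i>\delta n.
\]
We use the Chernoff bound $\Pr[Z\ge(1+\varepsilon)\mu]\le e^{-\varepsilon^2\mu/3}$ for $\mu\ge\EE[Z]$ and $\varepsilon\le1$. It holds for sums of independent indicators and for hypergeometric variables~\cite{Hoeffding}.

The counter $C_n$ is at most a sum of independent indicators with mean
\[
\sum_{i>\delta n}\frac{m_i}{i}\le\sum_{i>\delta n}\frac{x_i+4\sqrt{x_i\ln k}}{i}\le(1-\delta)k+1+8\sqrt{k\ln k}\le k-3\sqrt{k\ln k}.
\]
So $\sum_j a_{i,j}=\Pr[C_{i-1}<k]\ge1-k^{-3}$ for every $i$.

Now let $e\in\OPT_k(E)$ arrive at step $i>\delta n$, so that $x_i\ge9\ln k$. If $m_i=i$, then $e\in\OPT_{m_i}(S_i)$. Otherwise, $|S_i\cap R_h|$ is hypergeometric with mean at most $hx_i$, and it reaches $hm_i$ with probability at most $k^{-3h}$. By Lemma~\ref{lem:witness}, $e\in\OPT_{m_i}(S_i)$ with probability at least $1-2k^{-3}$. Equation~\eqref{eq:transfer} now gives $\Pr[e\in\ALG]\ge1-\delta-3k^{-3}\ge1-13\sqrt{\ln k/k}$.
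\end{proof}

\section{Graphic Matroids}

For graphic matroids the per-element guarantee also goes beyond $1/e$, but it stays bounded away from one.

\begin{theorem}\label{thm:graphic}
For $k$-fold unions of graphic matroids, the following hold:
\begin{enumerate}[label=\normalfont(\roman*),itemsep=0pt]
\item There is an ordinal $\gamma_k$-probability-competitive algorithm, where $\gamma_k\to1-1/e$.
\item No algorithm has probability-competitiveness above $3/4+O(k^{-1/3})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is a case of Theorem~\ref{thm:linear}(iii). For (ii), let $k>8$. Take two hubs $a,b$ and $N$ further vertices, each joined to each hub by $k$ parallel edges. Some edges are \emph{active}. The active edges at $a$ come first in $\succ$, then the active edges at $b$, and then the rest, with ties broken in a fixed way. A non-hub vertex is \emph{heavy} if all its $2k$ edges are active, and \emph{ordinary} if a uniformly random set of $k$ of them is. We compare two random instances:
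\begin{itemize}[itemsep=0pt]
\item In $\mathcal D_v$, the vertex $v$ is heavy and all others are ordinary.
\item In $\mathcal D$, each vertex is independently heavy with probability $k/N$, and ordinary otherwise.
\end{itemize}

Let $\tau=1/2-k^{-1/3}$. The \emph{view} of a vertex lists its edges that arrive by time $\tau$, with their times and whether they are active. The views are independent, and they determine everything the algorithm sees by time $\tau$. Let $P$ and $Q$ be the laws of the view of an ordinary and of a heavy vertex. Let $Q_0$ be $Q$ conditioned on at most $k$ edges arriving. The excluded event has probability $\xi\le\exp(-4k^{1/3})$, by Hoeffding's inequality.

Any set of at most $k$ edges of an ordinary vertex is entirely active with probability at least $1/\binom{2k}{k}$. So $Q_0$ has a bounded density with respect to $P$; call its variance $\chi$. The $\chi^2$-divergence of $((1-k/N)P+(k/N)Q_0)^{\otimes(N-1)}$ from $P^{\otimes(N-1)}$ is $(1+\chi k^2/N^2)^{N-1}-1$, which tends to $0$ as $N\to\infty$. Hence the views under $\mathcal D_v$, and under $\mathcal D$ given that $v$ is heavy, are within total variation distance $k\xi+o(1)$.

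Consider an $\alpha$-probability-competitive algorithm. Under $\mathcal D_v$ the active edges split into $k$ forests, each consisting of a path $a,v,b$ and one edge at every other vertex. So all edges $vb$ are optimal, and each is selected by time $\tau$ with probability at least $\alpha-(1-\tau)$. Up to an error $k\xi+o(1)$, the same then holds under $\mathcal D$ given that $v$ is heavy. Moreover, the active edges at $a$ split into $k$ stars, so they are optimal in every instance. Thus, under $\mathcal D$, a heavy vertex has at least $k(2\alpha-1+\tau-k\xi-o(1))$ selected edges in expectation.

The edges at $h$ heavy vertices have rank at most $h+1$, so at most $k(h+1)$ of them are selected. Since $\EE[h]=k$, letting $N\to\infty$ gives $2\alpha-1+\tau-k\xi\le1+1/k$, which proves (ii).
\end{proof}

\section{General Matroids}\label{sec:general}

The uncrossing in Lemma~\ref{lem:fill} needs the modularity of dimension. For arbitrary matroids we use prices instead.

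\begin{theorem}\label{thm:general}
For every matroid $\cM$, there is a $(1-O(1/\sqrt k))$-utility-competitive algorithm for $\cM^k$, with an absolute implied constant. It knows only $n$ and $k$ in advance, queries independence in $\cM$ only on elements that have arrived, and runs in polynomial time.
\end{theorem}

The theorem follows by doubling from a statement about a single phase.

\begin{proposition}\label{prop:phase}
For every integer $m\ge4$, there is an algorithm that rejects $X=E_{1/2}$, uses $m+O(\sqrt m)$ layers, and selects expected weight at least $(1/2-O(1/\sqrt m))\,w(\OPT_{2m}(E))$.
\end{proposition}

Let $s=\lceil\sqrt m\,\rceil$, $O=\OPT_{2m}(E)$, and $W=w(O)$. Call $e\notin X$ \emph{improving} if $e\in\OPT_1(X+e)$. Section~\ref{sec:improving} collects the improving elements, and Sections~\ref{sec:auction}--\ref{sec:loss} deal with the others.

\subsection{Improving Elements}\label{sec:improving}

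We run Singla's reversible updates~\cite{Singla} on short intervals, keeping most of the sample frozen.

\begin{lemma}\label{lem:improving}
There is an algorithm with $s$ layers for which the improving elements that are not selected have expected total weight at most $2W/s$.
\end{lemma}
\begin{proof}
Split $(1/2,1]$ into $s$ intervals of length $\varepsilon=1/(2s)$, and use one layer for each. Fix an interval and let $R$ be its set of arrivals. Let $X'$ contain each element of $X$ independently with probability $2\varepsilon$, and give these elements new uniform times in the interval. Start with $C=X$ and process $P=X'\cup R$ in order of time. To process $e$, test whether $\OPT_1(C)$ and $\OPT_1(C\triangle\{e\})$ contain the same previously processed elements. If they do, replace $C$ by $C\triangle\{e\}$, and select $e$ if it now lies in $\OPT_1(C)$. Only elements of $R$ can be selected. They stay in $\OPT_1(C)$, so they form an independent set.

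Condition on $X\setminus X'$, on $P$, and on the processing order. Initially $C\cap P=X'$ is a uniform subset of $P$. The test is symmetric, so each step is an involution on the subsets of $P$, and $C\cap P$ stays uniform. Let $C_e$ be the set $C$ just before $e\in P$ is processed, and note that $e\in R$ if and only if $e\notin C_e$. It follows that, given only $e\in R$, the pair $(C_e,P)$ has the same law as $(X,P)$. In particular, given also $C_e$, each element of $C_e$ lies in $P$ with probability $2\varepsilon$.

Let $x_e=\Pr[e\in\OPT_1(X+e)]$ and $x'_e=\Pr[e\in\OPT_1((X\cup R)+e)]$. Condition on $e\in R$. With probability $x_e-x'_e$, the element $e$ is improving but not in $\OPT_1(X\cup R)$. If $e\in\OPT_1(X\cup R)$, then $e\in\OPT_1(C_e+e)$, and the latter event has probability $x_e$. On this event $e$ displaces at most one element of $\OPT_1(C_e)$, determined by $C_e$, and $e$ is selected unless that element lies in $P$. So $e$ is improving and not selected with probability at most $x_e-x'_e+2\varepsilon x_e$.

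Finally,
\[
(\tfrac12+\varepsilon)\sum_e w(e)x'_e=\EE[w(\OPT_1(X\cup R))]\ge\EE[w(\OPT_1(X))]=\tfrac12\sum_e w(e)x_e.
\]
Hence $\sum_e w(e)(x_e-x'_e)\le2\varepsilon\sum_e w(e)x_e$. The interval loses at most $4\varepsilon^2\sum_e w(e)x_e\le8\varepsilon^2W$ in expectation, and there are $s$ intervals.
\end{proof}

\subsection{Descending Prices}\label{sec:auction}

A layer passes through stages $L,L-1,\dots,1$. At stage $\ell$, the sample elements carry \emph{reference values} $v_\ell$, and an arrival pays the value of the sample element that it would displace from the layer. The values first fall geometrically, to the scale of a typical optimal element, and then linearly to zero.

Let $d=\lfloor m/4\rfloor$ and $K_\theta=D_d(X_{>\theta})$. By Lemma~\ref{lem:dense}(iii), $K_\theta$ shrinks as $\theta$ grows. Let $L=s+\lceil\log_{7/6}m\rceil$ and, for $z\in X$,
\[
v(z)=\max\Big(2\sup\{\theta:z\in K_\theta\},\ \frac{w(z)}{m}\Big),\qquad
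v_\ell(z)=\begin{cases}\frac{\ell}{s}\,v(z)&\text{if }0\le\ell\le s,\\[2pt]
\max\big(v(z),(\frac76)^{\ell-s}\frac{w(z)}{m}\big)&\text{if }s\le\ell\le L.\end{cases}
\]
Put $F^\ell_\theta=\{z\in X:v_\ell(z)>\theta\}$ and $F_\theta=F^s_\theta$. Then $F_\theta=K_{\theta/2}\cup X_{>m\theta}$. Since $d\,r(K_\theta)\le r_d(X_{>\theta})$ by Lemma~\ref{lem:dense}(i), equation~\eqref{eq:levels} gives
\begin{equation}\label{eq:V}
V:=\int r(F_\theta)\dd\theta\le\frac{2W}{d}+\frac Wm=O(W/m).
\end{equation}

\begin{definition}[Cost and Price]
A layer $B$ at stage $\ell$ has \emph{cost} $c_\ell(B)=\int\sqcap(B,F^\ell_\theta)\dd\theta$. The \emph{price} of $e$ in this layer is $\sup\{\theta:e\in\spn(B\cup F^\ell_\theta)\}$.
\end{definition}

The price is infinite if $e\in\spn(B)$. Otherwise it equals $c_\ell(B+e)-c_\ell(B)$.

\begin{algorithm}[H]
\caption{\textsc{Descending-Price Algorithm}}\label{alg:auction}
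\begin{algorithmic}[1]
\State Split $(1/2,1]$ into $m$ periods of equal length, and set $B_1,\dots,B_L\gets\emptyset$.
\For{each period}
\For{each non-improving arrival $e$ in the period}
\State Let $p(e)$ be the lowest price of $e$ in $B_1,\dots,B_L$, where $B_\ell$ is at stage $\ell$.
\State If $p(e)<w(e)$, select $e$ and add it to a layer with this price.
\EndFor
\State Close the layer $B_1$, and set $(B_1,\dots,B_L)\gets(B_2,\dots,B_L,\emptyset)$.
\EndFor
\end{algorithmic}
\end{algorithm}

The algorithm uses fewer than $m+L$ layers, all of them independent. The \emph{credit} of a period is $\sum_{\ell=1}^L(c_\ell(B_\ell)-c_{\ell-1}(B_\ell))$, evaluated at the end of the period, just before the shift. The total cost $\sum_\ell c_\ell(B_\ell)$ starts at zero and is never negative. It rises by $p(e)$ when $e$ is selected and falls by the credit at each shift. So the prices paid add up to at least the total credit.

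Let $O'$ be the set of non-improving elements of $O\setminus X$, and let $p_t(e)$ be the lowest price of $e$ just before time $t$. Splitting the weight of each selected element into price and surplus, we find that the output $A$ of Algorithm~\ref{alg:auction} satisfies
\begin{equation}\label{eq:account}
w(A)\ge\text{total credit}+w(O')-\sum_{e\in O'}\min(w(e),p_{t_e}(e)).
\end{equation}
We call the last sum the \emph{loss}. It remains to show that the credit nearly covers it.

\subsection{A Lower Bound on the Credit}

Fix a period. Let $B_\ell$ and $p$ be the layers and the lowest prices at its end, and let
\[
T_\theta=\{e\in O':\min(w(e),p(e))>\theta\}.
\]
This set may include elements that have not yet arrived. By the definition of prices,
\begin{equation}\label{eq:blocked}
T_\theta\subseteq\spn(B_\ell\cup F^\ell_\theta)\quad\text{for all }\ell\in[L].
\end{equation}
Also $T_\theta\subseteq\spn(F^L_\theta)$, because the elements of $T_\theta$ are not improving and $v_L\ge w$ on $X$.

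\begin{lemma}\label{lem:credit}
The credit of the period is at least $\frac12\int\big(r(T_\theta)+\sqcap(T_\theta,K_\theta)\big)\dd\theta-V/s$.
\end{lemma}
\begin{proof}
Let $\rho=\int r(T_\theta)\dd\theta$ and $\Gamma(\alpha)=\int\sqcap(T_\theta,F_{\theta/\alpha})\dd\theta\le\rho$ for $\alpha>0$. Let $z_1,z_2,\dots$ be a greedy basis of $X$ for the values $v$, in nonincreasing order of value, and let $Z_j=\{z_1,\dots,z_j\}$. Then $V=\sum_j v(z_j)$. For every set $B$, the number $\sqcap(B,F_\theta)$ counts the indices $j$ with $v(z_j)>\theta$ and $z_j\in\spn(B\cup Z_{j-1})$. With $\pi_j=\sup\{\theta:z_j\in\spn(T_\theta\cup Z_{j-1})\}$, we obtain
\[
c_s(B)=\sum_j v(z_j)\one[z_j\in\spn(B\cup Z_{j-1})],\qquad \Gamma(\alpha)=\sum_j\min(\pi_j,\alpha v(z_j)).
\]
In particular, $\Gamma$ is concave and nondecreasing.

\medskip\noindent{\bf Stages $\ell\le s$.}
These contribute $\frac1s\sum_{\ell=1}^s c_s(B_\ell)$. Suppose that $\theta=\frac\ell s v(z_j)$ is less than $\pi_j$. Then $z_j\in\spn(T_\theta\cup Z_{j-1})$ and $F^\ell_\theta=F_{v(z_j)}\subseteq\spn(Z_{j-1})$. By~\eqref{eq:blocked}, $z_j\in\spn(B_\ell\cup Z_{j-1})$. If $v(z_j)>0$, this happens for at least $s\min(\pi_j/v(z_j),1)-1$ values of $\ell$. So these stages contribute at least $\Gamma(1)-V/s$.

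\medskip\noindent{\bf Stages $\ell>s$.}
Fix $\theta$ and write $T=T_{7\theta/6}$, $F=F^\ell_\theta$, and $F'=F^{\ell-1}_\theta$. As $v_{\ell-1}\le v_\ell\le\frac76v_{\ell-1}$, we have $F^\ell_{7\theta/6}\subseteq F'\subseteq F$. So $T\subseteq\spn(B_\ell\cup F')$ by~\eqref{eq:blocked}, and therefore
\begin{align*}
\sqcap(B_\ell,F)-\sqcap(B_\ell,F')&=r(F/F')-r(F/(B_\ell\cup F'))\\
&\ge r(F/F')-r(F/(T\cup F'))=\sqcap(T,F)-\sqcap(T,F').
\end{align*}
Summed over $\ell>s$, the right side telescopes to $r(T)-\sqcap(T,F_\theta)$. Integrating over $\theta$, these stages contribute at least $\frac67(\rho-\Gamma(7/6))$.

\medskip
Let $\Delta=\rho-\Gamma(1/2)$. By concavity, $\Gamma(7/6)-\Gamma(1)\le\frac13(\Gamma(1)-\Gamma(1/2))\le\Delta/3$. Hence
\[
\Gamma(1)+\tfrac67\big(\rho-\Gamma(\tfrac76)\big)=\rho-\big(\Gamma(\tfrac76)-\Gamma(1)\big)-\tfrac17\big(\rho-\Gamma(\tfrac76)\big)\ge\rho-\tfrac\Delta3-\tfrac\Delta7\ge\tfrac12\big(\rho+\Gamma(\tfrac12)\big).
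\]
The lemma follows because $K_\theta\subseteq F_{2\theta}$.
\end{proof}

\subsection{An Upper Bound on the Loss}\label{sec:loss}

The loss obeys a bound of the same form, with $K_\theta$ replaced by the deterministic set $D_\theta:=D_m(O_{>\theta})$. We write $T^i_\theta$ for the set $T_\theta$ of period $i$.

\begin{lemma}\label{lem:loss}
The expected loss is at most $\EE\big[\sum_{i=1}^m\frac12\int\big(r(T^i_\theta)+\sqcap(T^i_\theta,D_\theta)\big)\dd\theta\big]+3W/\sqrt m$.
\end{lemma}
\begin{proof}
Let $T_{t,\theta}=\{e\in O':t_e>t,\ \min(w(e),p_t(e))>\theta\}$. Until time $t_e$, the algorithm behaves as it would on $E-e$, and that run is independent of $t_e$. Since $t_e$ has density $1$ and $\Pr[t_e>t]=1-t$, the expected loss equals
\begin{equation}\label{eq:hazard}
\int_{1/2}^1\frac1{1-t}\int\EE|T_{t,\theta}|\dd\theta\dd t.
\end{equation}
Fix $t$ and $\theta$, and let $u=1-t$. The set $D_\theta$ is $2m$-colorable in $\cM$, and $O_{>\theta}\setminus D_\theta$ is $m$-colorable in $\cM/D_\theta$ by Lemma~\ref{lem:dense}(i). Each element arrives after time $t$ independently with probability $u$. Applying Lemma~\ref{lem:sample}(ii) to both sets, we get a variable $\xi$ with $\EE[\xi]\le2|O_{>\theta}|\sqrt{u/m}$ such that every $T\subseteq O_{>\theta}\setminus E_t$ satisfies
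\[
|T|\le2mu\,r(T\cap D_\theta)+mu\,r(T/D_\theta)+\xi\le mu\big(r(T)+\sqcap(T,D_\theta)\big)+\xi.
\]
This applies to $T=T_{t,\theta}$. Prices do not fall within a period, so $T_{t,\theta}\subseteq T^i_\theta$ when $t$ lies in period $i$. Substitute into~\eqref{eq:hazard}. Each period has length $1/(2m)$, which gives the main term. The variables $\xi$ contribute at most $\int_0^{1/2}2W(mu)^{-1/2}\dd u\le3W/\sqrt m$.
\end{proof}

Finally, the dense part of the sample spans almost all of the dense part of the optimum.

\begin{lemma}\label{lem:cover}
$m\int\EE[r(D_\theta/K_\theta)]\dd\theta=O(W/\sqrt m)$.
\end{lemma}
\begin{proof}
Let $I$ be the union of $m$ disjoint bases of $D_\theta$, and let $Y=I\cap X$. By Lemma~\ref{lem:dense}(iii), $D_d(Y)\subseteq D_\theta\cap K_\theta$. By Lemma~\ref{lem:dense}(ii) and $r_d(Y)\le d\,r(D_\theta)$,
\[
r(D_\theta/K_\theta)\le r(D_\theta)-r(D_d(Y))\le(d+1)\,r(D_\theta)-r_{d+1}(Y).
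\]
By Lemma~\ref{lem:sample}(ii), the right side has expectation at most $\delta\,r(D_\theta)$, where $\delta=\EE[(d+1-\Bin(m,1/2))^+]\le me^{-m/8}$ by Hoeffding's inequality. Since $m\,r(D_\theta)\le|O_{>\theta}|$, the quantity in the lemma is at most $\delta W$.
\end{proof}

\subsection{Competitiveness Analysis: Proof of Theorem~\ref{thm:general}}

\begin{proof}[Proof of Proposition~\ref{prop:phase}]
Run Algorithm~\ref{alg:auction} and the algorithm of Lemma~\ref{lem:improving} side by side. Together they use at most $m+L+s=m+O(\sqrt m)$ layers. Every set $T$ satisfies $\sqcap(T,D_\theta)\le\sqcap(T,K_\theta)+r(D_\theta/K_\theta)$. By Lemmas~\ref{lem:credit} and~\ref{lem:loss}, the expected loss therefore exceeds the expected total credit by at most
\[
\frac{mV}{s}+\frac{3W}{\sqrt m}+\frac m2\int\EE[r(D_\theta/K_\theta)]\dd\theta.
\]
This is $O(W/\sqrt m)$ by~\eqref{eq:V} and Lemma~\ref{lem:cover}. By~\eqref{eq:account}, the selected non-improving elements have expected weight at least $\EE[w(O')]-O(W/\sqrt m)$. By Lemma~\ref{lem:improving}, the selected improving elements have expected weight at least $\EE[w(O\setminus X)-w(O')]-2W/s$. Add the two bounds and use $\EE[w(O\setminus X)]=W/2$.
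\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $k$ is large. For each $t\in\{1,\frac12,\frac14,\dots\}$ with $t\ge k^{-1/2}$, apply Proposition~\ref{prop:phase} to the ground set $E_t$, with time rescaled, $m=\lceil kt/2\rceil$, and new layers. This phase selects only during $(t/2,t]$.

Let $W^*=w(\OPT_k(E))$. Apply the second bound of Lemma~\ref{lem:sample}(ii) to the sets $\OPT_k(E)_{>\theta}$. Since $2m\ge kt$, equations~\eqref{eq:union} and~\eqref{eq:levels} give $\EE[w(\OPT_{2m}(E_t))]\ge(t-2\sqrt{t/k})W^*$. So the phase collects at least $(t/2-O(\sqrt{t/k}))W^*$ in expectation, using $kt/2+O(\sqrt{kt})$ layers. Summing these geometric series, we collect $(1-O(1/\sqrt k))W^*$ with at most $k+C\sqrt k$ layers, for an absolute constant $C$.

To use at most $k$ layers, run this algorithm with $k'=\lfloor k-C\sqrt k\rfloor$ in place of $k$. Keeping the $k'$ heaviest color classes of $\OPT_k(E)$ shows that $w(\OPT_{k'}(E))\ge(k'/k)W^*$, so the ratio is still $1-O(1/\sqrt k)$. The sets $K_\theta$ change only at weights of sample elements and can be found by submodular minimization. All other steps are rank computations on elements that have arrived.
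\end{proof}

\end{document}
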